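\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\K}{{\cal K}}
\newcommand{\B}{{\cal B}}
\newcommand{\U}{{\cal U}}
\newcommand{\om}{\omega}
\newcommand{\step}{\bigskip\noindent$\bullet$\ }

\begin{document}

\begin{center}
{\Large\bf THE COUPLED K\"AHLER-RICCI FLOW}\\
\bigskip
{\Large\bf AND ITS SOLITONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The K\"ahler-Ricci flow on a Fano manifold is well understood when the
manifold carries a soliton. Cao \cite{Ca} showed that the normalized flow
develops no singularity in finite time. Using Perelman's estimates \cite{ST},
Tian and Zhu \cite{TZ2} proved that it converges to the soliton if the initial
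metric is invariant under the associated Killing field. A second proof was
given in \cite{TZZZ}, and arbitrary initial metrics were treated by Dervan and
Sz\'ekelyhidi \cite{DS}.

\medskip
Hultgren and Witt Nystr\"om \cite{HW} extended the K\"ahler-Einstein equation
to a system, which produces canonical metrics in classes not proportional to
the first Chern class. Let $X$ be a Fano manifold of dimension $n$, and let
$2\pi c_1(X)=\alpha_1+\cdots+\alpha_N$ be a decomposition into K\"ahler
classes. Let $\K$ be the space of tuples $\om=(\om_1,\dots,\om_N)$ of K\"ahler
forms $\om_i\in\alpha_i$, with the $C^\infty$ topology. The {\it coupled
K\"ahler-Ricci flow} \cite{Hu,N} is
\begin{equation}\label{flow}
\dot\om_i=-\Ric(\om_i)+\sum_{j=1}^N\om_j,\qquad 1\le i\le N.
\end{equation}
Its stationary points are the coupled K\"ahler-Einstein metrics of \cite{HW}.
Nakamura \cite{N} showed that it decreases a natural entropy, and pointed out
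that even its long-time existence was open. For $N>1$, each $\om_i$ follows a
twisted flow whose twisting form is unknown and varies with time, so that
Perelman's estimates do not apply as they stand. The closest convergence
theorem known to us is due to Takahashi \cite{T1}. It concerns a discrete
iteration, and assumes that a coupled K\"ahler-Einstein metric exists and that
the automorphism group is discrete.

\medskip
The purpose of this paper is to prove that (\ref{flow}) converges to a soliton
whenever there is one. We need some notation. For $\om\in\K$, let
$\nu_i=\om_i^n/\int_X\om_i^n$, and let $\mu=\mu_\om$ be the volume form of
mass one with $\Ric(\mu)=\sum_j\om_j$. Set
\begin{equation}\label{fH}
f_i=\log{\nu_i\over\mu},\qquad H(\om)=-\sum_{i=1}^N\int_Xf_i\,\mu .
\end{equation}
Then (\ref{flow}) reads $\dot\om_i=\ddb f_i$, and the entropy $H$ is
non-negative by Jensen's inequality. As in \cite{N}, we call $\om$ a {\it
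soliton} if there is a holomorphic vector field $V$ of type $(1,0)$ with
\begin{equation}\label{soliton}
\iota_V\om_i=\sqrt{-1}\,\bar\partial f_i,\qquad 1\le i\le N.
\end{equation}
We then write $\xi={1\over2}(V+\bar V)$, and denote by $\sigma_t$ the flow of
$-\xi$. It lies in the identity component $G$ of the automorphism group of
$X$. Coupled K\"ahler-Einstein metrics are the solitons with $V=0$. For
existence results we refer to \cite{HW,Hu,DH}.

\bigskip\noindent
{\bf Theorem 1} {\it Let $X$ be a Fano manifold with a decomposition of
$2\pi c_1(X)$ into K\"ahler classes, and let $\om(0)\in\K$ be arbitrary.

\medskip
{\rm 1.} The solution $\om(t)$ of {\rm(\ref{flow})} exists for all $t\ge0$,
and $H(\om(t))$ decreases to $\inf_\K H$.

\medskip
{\rm 2.} If $\K$ contains a soliton $\om^*$, with vector field $V$, then
$\sigma_t^*\om(t)$ converges exponentially in $C^\infty$ to a soliton
$h^*\om^*$, where $h\in G$ preserves $V$. In particular, if $\K$ contains a
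coupled K\"ahler-Einstein metric, then $\om(t)$ itself converges exponentially
to such a metric.}

\bigskip
No symmetry is required of $X$ or of $\om(0)$, the classes $\alpha_i$ need not
be rational, and $G$ need not be reductive. The flow also detects whether a
soliton exists, and shows that it is unique.

\bigskip\noindent
{\bf Theorem 2} {\it Fix $\theta\in\K$. The following are equivalent.

\medskip
{\rm (a)} $\K$ contains a soliton.

{\rm (b)} $H$ attains its infimum on $\K$.

{\rm (c)} For some solution of {\rm(\ref{flow})}, there are $t_j\to\infty$ and
$g_j\in G$ such that the densities $g_j^*\mu_{\om(t_j)}/\mu_\theta$ are
bounded in $L^{4N+10}(\mu_\theta)$.

\medskip\noindent
In this case the solitons are exactly the minimizers of $H$, and they form a
single orbit of $G$.}

\bigskip
Uniqueness was proved in \cite{HW} for coupled K\"ahler-Einstein metrics, and
by Tian and Zhu \cite{TZ1} for solitons with $N=1$. Nakamura \cite{N} proved
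that the Hessian of $H$ at a soliton is non-negative.

\medskip
We prove Theorem 1 by showing that the initial data for which the flow
converges form an open and closed set. This strategy is due to Tian and Zhu
\cite{TZ3}, and was developed in \cite{TZZZ,DS}, where closedness rests on
Perelman's estimates. Here we use instead the inequality (\ref{key}) below,
which compares the flow with a geodesic having the same endpoints. It has two
non-negative terms when the geodesic starts at a soliton. The first controls
the entropy. The second bounds the distance traveled in unit time, and this
lets us propagate regularity backward in time. For $N=1$, geodesic convexity
was used to study $H$ by He \cite{He} and in \cite{DS}, and the fact that the
flow minimizes $H$ is a theorem of \cite{DS}. Pluripotential approaches to the
flow with $N=1$ and $V=0$ can be found in \cite{BBEGZ,Kl}.

\section{Part 1 of Theorem 1: the limit of the entropy}

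\noindent$\bullet$\ We first write the flow in terms of potentials. Fix
$\theta\in\K$, and let $\om_i=\theta_i+\ddb\phi_i$. Then
\begin{equation}\label{L}
\mu_\om=e^{L(\phi)-\sum_j\phi_j}\mu_\theta,\qquad
L(\phi)=-\log\int_Xe^{-\sum_j\phi_j}\mu_\theta .
\end{equation}
Along the flow, the potentials can be normalized so that
\begin{equation}\label{norm1}
\dot\phi_i=f_i,
\end{equation}
or, after adding a function of $t$, so that
\begin{equation}\label{norm2}
\dot\phi_i=\log{\nu_i\over\mu_\theta}+\sum_j\phi_j .
\end{equation}
The system (\ref{norm2}) is strictly parabolic, with diagonal principal part.
Hence (\ref{flow}) has a unique maximal solution, which depends continuously
on $\om(0)$ on compact intervals of existence. By uniqueness, the flow
commutes with the action of $G$, and the solution starting at a soliton
$\om^*$ is $\sigma_{-t}^*\om^*$. The functional $H$ is $G$-invariant.

\medskip
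In this section and the next we use (\ref{norm1}). Let
$\Delta_i=\tr_{\om_i}\ddb$ and $F=\sum_jf_j$, so that $\int_XF\mu=-H$.
Differentiating (\ref{L}) and (\ref{fH}) gives
\begin{equation}\label{evol}
{d\over dt}L(\phi)=-H,\qquad \dot\mu=-(F+H)\mu,\qquad
\dot f_i=\Delta_if_i+F+H .
\end{equation}

\step Next we recall why $H$ decreases \cite{N}. For a tuple
$v=(v_1,\dots,v_N)$ of complex functions, let
\begin{equation}\label{Q}
Q(v)=\sum_i\int_X|\bar\partial v_i|^2_{\om_i}\,\mu
-{\rm Var}_\mu\Big(\sum_iv_i\Big),
\end{equation}
where ${\rm Var}_\mu(u)=\int_X|u|^2\mu-|\int_Xu\mu|^2$. Then $Q(v)\ge0$, and
equality holds if and only if there is a holomorphic vector field $W$ with
\begin{equation}\label{kernel}
\iota_W\om_i=\sqrt{-1}\,\bar\partial v_i,\qquad 1\le i\le N .
\end{equation}
This is \cite[Proposition 2.4]{T2}, and it can be seen as follows. Let
$\Omega=\sum_i\om_i$ and $u=\sum_iv_i$. Let $W$ be the $(1,0)$ gradient of $u$
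for $\Omega$, and $W_i$ that of $v_i$ for $\om_i$. Since
$\sum_i\langle W_i,W\rangle_{\om_i}=\bar Wu=|W|^2_\Omega$, we have
\[
Q(v)=\sum_i\int_X|W_i-W|^2_{\om_i}\,\mu
+\Big(\int_X|\bar\partial u|_\Omega^2\,\mu-{\rm Var}_\mu(u)\Big).
\]
As $\Ric(\mu)=\Omega$, Futaki's weighted Poincar\'e inequality \cite{F} says
that the last bracket is non-negative, and vanishes exactly when $W$ is
holomorphic.

\medskip
Integration by parts gives
$\int_X\Delta_if_i\,e^{-f_i}\nu_i=\int_X|\bar\partial f_i|^2_{\om_i}\mu$.
Together with (\ref{evol}), this yields
\begin{equation}\label{Hdot}
\dot H=-Q(f)\le0,
\end{equation}
with equality precisely at solitons.

\step Long-time existence is a consequence of the following estimate, which is
proved in Section 4. It will be important later that it involves the initial
data only through an integral norm of $\mu$.

\bigskip\noindent
{\bf Theorem 3} {\it Let $\theta\in\K$, $0<\delta\le1$ and
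$p=4N+2+8/\delta$. Let $\om(t)$ solve {\rm(\ref{flow})} on $[0,T]$, with
$\delta\le T\le2$, and assume that
$\|\mu_{\om(0)}/\mu_\theta\|_{L^p(\mu_\theta)}\le K$. Then for
$\delta\le t\le T$ and all $i,k$,
\[
\om_i(t)\ge C^{-1}\theta_i,\qquad \|\om_i(t)\|_{C^k(\theta_i)}\le C_k,
\]
where the constants depend only on $X,\theta,\delta,K$ and $k$.}

\bigskip
If the maximal time $T_{\max}$ were at most $2$, we could take
$\delta<T_{\max}$, obtain uniform bounds up to $T_{\max}$, and continue the
flow past it. Thus $T_{\max}>2$ for all initial data, and hence
$T_{\max}=\infty$.

\step To identify the limit of $H$ we need some facts about weak geodesics.
For a smooth K\"ahler potential $u$ of a fixed K\"ahler form, let $\nu(u)$ be
its normalized volume form. The distance $d_1$ is the infimum of the lengths
$\int dt\int_X|\dot u|\,\nu(u)$ of piecewise smooth paths of such potentials.

\medskip
(G1) (Chen \cite{Ch}) Two smooth potentials $u_0,u_1$ are joined by a unique
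weak geodesic $\gamma(r)$, $0\le r\le1$. It is $C^1$ on $X\times[0,1]$ and
convex in $r$. Adding a constant $b$ to $u_1$ adds $br$ to $\gamma(r)$.

\medskip
(G2) (Darvas \cite{D}) We have $d_1(u_0,u_1)=\int_X|\gamma'(0)|\,\nu(u_0)$.

\medskip
(G3) (Berndtsson \cite{B}, see also \cite[\S4]{HW}) If $\gamma_i$ is a weak
geodesic for $\theta_i$, for each $i$, then
$L(\gamma_1(r),\dots,\gamma_N(r))$ is convex in $r$.

\medskip
(G4) On a $d_1$-bounded set of potentials, $|\sup_Xu|$ is bounded, and so is
$\int_Xe^{-qu}\mu_\theta$ for each $q>0$. Indeed, $d_1$ controls the supremum
and the Monge-Amp\`ere energy \cite{D}, so the uniform Skoda theorem applies
\cite{Z,BBEGZ}.

\step We come to the main inequality. Let $\theta\in\K$ be arbitrary, and let
$\nu_i^\theta$, $f_i^\theta$ be its volume forms and its functions
(\ref{fH}). Choose potentials $\phi(0)$ for $\om(0)$, and set
$M=\max_i\|\phi_i(0)\|_{C^0}$. Extend the solution of (\ref{norm1}) to
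$-1\le t\le0$ by $\phi(t)=(1+t)\phi(0)$.

Given $T>0$, put $\ell=T+1$, let $\gamma_i$ be the weak geodesic from $0$ to
$\phi_i(T)$, and let $v_i=\gamma_i'(0)/\ell$. For $c\in{\bf R}$ define
\begin{equation}\label{D}
D_i(c)={1\over2}\int_{-1}^Tdt\int_X|\dot\phi_i-c|\,\nu_i
-{\ell\over2}\int_X|v_i-c|\,\nu_i^\theta .
\end{equation}
The path $\phi_i(t)-c(t+1)$ has the same endpoints as the geodesic
$\gamma_i(r)-c\ell r$. Thus (G2) gives $D_i(c)\ge0$ for every $c$. Taking $c$
large, with either sign, we find
$\int_{-1}^Tdt\int_X\dot\phi_i\,\nu_i=\ell\int_Xv_i\,\nu_i^\theta$. With
$x_+=\max(x,0)$, it follows that
\begin{align}
D_i(c)&=\int_{-1}^Tdt\int_X(c-\dot\phi_i)_+\,\nu_i
-\ell\int_X(c-v_i)_+\,\nu_i^\theta \label{Dminus}\\
&=\int_{-1}^Tdt\int_X(\dot\phi_i-c)_+\,\nu_i
-\ell\int_X(v_i-c)_+\,\nu_i^\theta . \label{Dplus}
\end{align}
The inequalities $D_i(c)\ge0$ are an instance of Lempert's principle of least
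action \cite{Le}. We shall need to keep track of the size of $D_i(c)$ as well.

We have $\int_{\bf R}(c-x)_+e^{-c}dc=e^{-x}$. Moreover
$\int_Xe^{-\dot\phi_i}\nu_i$ equals $\int_X\mu=1$ for $t>0$, and is at most
$e^M$ for $t<0$. Integrating (\ref{Dminus}) against $e^{-c}dc$ therefore gives
\begin{equation}\label{action}
\int_{\bf R}D_i(c)e^{-c}dc\le T+e^M-\ell\int_Xe^{-v_i}\nu_i^\theta .
\end{equation}
On the other hand, (G3) and $L(0)=0$ imply
$L(\phi(T))\ge\ell\sum_i\int_Xv_i\,\mu_\theta$. We apply $x\le e^x-1$ with
$x=f_i^\theta-v_i$, and use $e^{f_i^\theta}\mu_\theta=\nu_i^\theta$. The
result is
\begin{equation}\label{convex}
-L(\phi(T))\le\ell H(\theta)
+\ell\sum_i\Big(\int_Xe^{-v_i}\nu_i^\theta-1\Big).
\end{equation}
Finally, (\ref{evol}) and $L(\phi(0))\le NM$ show that
$-L(\phi(T))\ge\int_0^TH(\om(t))dt-NM$. Combining this with (\ref{action}) and
(\ref{convex}), we obtain
\begin{equation}\label{key}
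\int_0^T\big(H(\om(t))-H(\theta)\big)dt
+\sum_i\int_{\bf R}D_i(c)e^{-c}dc\ \le\ H(\theta)+N(M+e^M).
\end{equation}

\step The right hand side of (\ref{key}) does not depend on $T$. Since
$D_i\ge0$ and $H(\om(t))$ is non-increasing, we get
$\lim_{t\to\infty}H(\om(t))\le H(\theta)$. As $\theta$ was arbitrary, this
proves part 1 of Theorem 1.

\medskip
We record a consequence. The entropy is constant along the flow of a soliton,
so every soliton minimizes $H$. Conversely, the flow starting at a minimizer
has $\dot H=0$. By (\ref{Hdot}),
\begin{equation}\label{minimizers}
\om\ \hbox{is a soliton}\quad\Longleftrightarrow\quad H(\om)=\inf_\K H .
\end{equation}

\section{Part 2 of Theorem 1: convergence to a soliton}

From now on $\om^*$ is a soliton with vector field $V$, and $\mu^*$, $f_i^*$
are the associated data. We shall use the following form of Montel's theorem.
If $\eta^j$ converges in $\K$, and if $g_j\in G$ are such that the metrics
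$g_j^*\eta^j_1$ are uniformly equivalent to a fixed metric, then a subsequence
of $g_j$ converges smoothly in $G$. This holds because $g_j$ and $g_j^{-1}$
are holomorphic and uniformly Lipschitz.

\step We begin with the action of $V$ on the space $\mathfrak g$ of
holomorphic vector fields. The result is contained in \cite{N}, and we include
the argument to fix the signs. Consider tuples of complex functions with
$\int_Xv_i\,\mu^*=0$, with the inner product
$\langle v,w\rangle=\sum_i\int_Xv_i\bar w_i\,\mu^*$. Taking Laplacians with
respect to $\om^*$, set
\begin{equation}\label{P}
(Pv)_i=-\Delta_iv_i+\bar Vv_i-\sum_jv_j,\qquad \bar P=P+(V-\bar V).
\end{equation}
Integration by parts and (\ref{soliton}) show that $P$ and $\bar P$ are
self-adjoint, with $\langle Pv,v\rangle=Q(v)$ and
$\langle\bar Pv,v\rangle=Q(\bar v)$. Both are thus non-negative. Since
$H^{0,1}(X)=0$, the relation (\ref{kernel}) defines an isomorphism
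$v\mapsto W_v$ from $\ker P$ to $\mathfrak g$.

By (\ref{soliton}), the Lie derivative of $\om_i^*$ along $V-\bar V$ vanishes.
Applying this derivative to (\ref{kernel}), we see that $V-\bar V$ preserves
$\ker P$, and corresponds to the map $W\mapsto[V,W]$. On $\ker P$ it agrees
with $\bar P$. We draw two conclusions.

\medskip
(V1) The map $[V,\cdot\,]$ is diagonalizable on $\mathfrak g$, with
non-negative eigenvalues.

\medskip
(V2) If $v\in\ker P$ is real, then $\bar Pv=0$, and so $[V,W_v]=0$.

\step Let $\U_\epsilon$ be the set of $\om\in\K$ with
$\max_i\|\om_i-\om_i^*\|_{C^1(\om_i^*)}<\epsilon$. The following local
statement is proved in Section 4.

\bigskip\noindent
{\bf Theorem 4} {\it There is $\epsilon>0$ such that, if
$\om(0)\in\U_{2\epsilon}$, then $\sigma_t^*\om(t)$ converges exponentially in
$C^\infty$ to $l^*\om^*$, for some $l\in G$ commuting with all $\sigma_t$.}

\bigskip
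Fix this $\epsilon$. Let $\B\subset\K$ be the set of initial data for which
there is $g\in G$ with
\begin{equation}\label{B}
\sigma_t^*g^*\om(t)\to\om^*\quad\hbox{exponentially in }C^\infty .
\end{equation}
Then $\om(0)\in\B$ if and only if $k^*\om(t_0)\in\U_{2\epsilon}$ for some
$t_0\ge0$ and $k\in G$. Indeed, if the latter holds, then Theorem 4 gives
(\ref{B}) with $g=k\,\sigma_{-t_0}\,l^{-1}$. The converse is immediate. By
continuous dependence, $\B$ is open. It contains $\om^*$, and our main task is
to show that it is closed.

\step We first bound the length of the flow on time intervals of fixed size.
Let $\om(0)\in\B$, and take $\theta=\om^*$ in (\ref{key}). We claim that
\begin{equation}\label{length}
\int_t^{t+2}ds\int_X|f_i|\,\nu_i\le C_M\qquad\hbox{for all }t\ge0,
\end{equation}
where $C_M$ depends only on $\om^*$ and $M$. In particular, it does not depend
on how long the flow takes to approach the soliton.

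Let $c_0=1+\max_i\|f_i^*\|_{C^0}$. By (\ref{B}), $\max_Xf_i$ tends to
$\max_Xf_i^*$ along the flow. Since $\gamma_i$ is convex in $r$,
\[
v_i\le{\phi_i(T)\over\ell}\le{1\over\ell}\Big(M+\int_0^T\max_Xf_i\,dt\Big)
\le c_0
\]
for all sufficiently large $T$. For such $T$ and for $c_0\le c\le c_0+1$, the
last term of (\ref{Dplus}) vanishes, and so
\[
D_i(c)\ge\int_0^Tdt\int_X(f_i-c_0-1)_+\,\nu_i .
\]
The first term of (\ref{key}) is non-negative by (\ref{minimizers}). Letting
$T\to\infty$, we conclude that
\begin{equation}\label{tail}
\int_0^\infty dt\int_X(f_i-c_0-1)_+\,\nu_i
\le e^{c_0+1}\big(H(\om^*)+N(M+e^M)\big).
\end{equation}
Now $|f_i|\le(f_i-c_0-1)_++c_0+1+e^{-f_i}$ and $\int_Xe^{-f_i}\nu_i=1$, so
(\ref{length}) follows.

\step We can now show that $\B$ is closed. Let $\om^j(0)\in\B$ converge to
$\om(0)\in\K$. Their potentials with respect to $\om^*$ can be chosen
uniformly bounded, so (\ref{length}) holds for all $j$ with one constant. Let
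$t_j$ be the least non-negative integer for which there is $g_j\in G$ with
\[
g_j^*\om^j(t_j)\in\U_\epsilon .
\]
Suppose first that $t_j$ equals some $t_0$ along a subsequence. By Montel's
theorem we may assume that $g_j\to g$. Then $g^*\om(t_0)\in\U_{2\epsilon}$,
and $\om(0)\in\B$. It remains to rule out the case $t_j\to\infty$.

\medskip
In that case, consider the solutions $\eta^j(s)=g_j^*\om^j(t_j+s)$ for
$-2\le s\le0$. Since $\eta^j(0)\in\U_\epsilon$, it has uniformly bounded
potentials $\psi^j(0)$ with respect to $\om^*$. Continue them backward by
(\ref{norm1}). The integral in (\ref{length}) is unchanged by $g_j$, and it is
the length of the resulting path. Hence the distances $d_1(0,\psi_i^j(-2))$
are bounded. By (G4), (\ref{L}) and H\"older's inequality, the densities
$\mu_{\eta^j(-2)}/\mu^*$ are bounded in every $L^q$. Theorem 3, with
$\delta=1$, shows that a subsequence of $\eta^j(-1)$ converges to some
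$\eta\in\K$.

For each fixed $T$, monotonicity and continuous dependence give
\[
H(\eta)=\lim_jH(\om^j(t_j-1))\le\lim_jH(\om^j(T))=H(\om(T)).
\]
By part 1 of Theorem 1, $\eta$ minimizes $H$. It is therefore a soliton, and
its flow stays in its $G$-orbit. At time $1$ this flow is the limit of
$\eta^j(0)$, which lies in $\U_{2\epsilon}$. So $\eta\in\B$, and (\ref{B})
provides $k\in G$ with $k^*\eta\in\U_\epsilon$. Since $\U_\epsilon$ is open,
\[
k^*g_j^*\om^j(t_j-1)\in\U_\epsilon
\]
for large $j$ in the subsequence. This contradicts the minimality of $t_j$.
Thus $\B$ is closed. As $\K$ is convex, $\B=\K$.

\step Finally, we remove the automorphism $g$ from (\ref{B}). For
$W\in\mathfrak g$ we have
${d\over dt}\sigma_t^*W=-{1\over2}\sigma_t^*[V,W]$. By (V1), $\sigma_t^*W$
converges exponentially as $t\to\infty$. Since $G$ is connected, $g^{-1}$ is a
finite product of time-one maps $\exp({\rm Re}\,W)$, and
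\[
\sigma_t^{-1}\exp({\rm Re}\,W)\,\sigma_t=\exp({\rm Re}\,\sigma_t^*W).
\]
It follows that $h_t=\sigma_t^{-1}g^{-1}\sigma_t$ converges exponentially to
some $h\in G$. Letting $t\to\infty$ in $h_{t+s}=\sigma_s^{-1}h_t\sigma_s$
shows that $h$ commutes with $\sigma_s$, and so preserves $V$. Therefore
\[
\sigma_t^*\om(t)=h_t^*\big(\sigma_t^*g^*\om(t)\big)\to h^*\om^*
\]
exponentially in $C^\infty$. This proves part 2 of Theorem 1. Q.E.D.

\section{Smoothing estimates and local stability}

We now prove Theorems 3 and 4. The estimates in Theorem 3 adapt those of Guedj
and Zeriahi \cite{GZ} for a single equation. The coupling in (\ref{norm2}) has
non-negative coefficients, so the maximum principle can be applied over the
index $i$ together with space and time. Related estimates for the elliptic
system are in \cite{P,T1}.

\bigskip\noindent
{\it Proof of Theorem 3}: We use (\ref{norm2}), with $\sup_X\phi_i(0)=0$. Put
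\[
\Phi=\sum_j\phi_j(0),\qquad \Lambda=2N+{4\over\delta},\qquad
t_0={1\over\Lambda}.
\]
Then $\Phi\le\phi_i(0)\le0$, $p=2(\Lambda+1)$, $Nt_0\le{1\over2}$ and
$4t_0\le\delta$. Constants $C$ depend only on $X,\theta,\delta$ and $K$.

\step We start with the $C^0$ estimate. Let
$m=\mu_{\om(0)}/\mu_\theta=e^{-\Phi}/Z$, where $Z=\int_Xe^{-\Phi}\mu_\theta$.
Since $\int_Xm\log m\,\mu_\theta\ge0$,
\[
\log Z=\int_X(-\Phi-\log m)\,m\,\mu_\theta\le\|\Phi\|_{L^2}\|m\|_{L^2}\le C .
\]
Here we used that $\theta_i$-plurisubharmonic functions with supremum $0$ are
bounded in $L^2$. Thus $\int_Xe^{-p\Phi}\mu_\theta\le C$. By Yau's theorem
\cite{Y}, there are smooth potentials $\psi_i$ for $\theta_i$ with
\[
\nu_i(\psi_i)=b\,e^{-(\Lambda+1)\Phi}\mu_\theta,\qquad \sup_X\psi_i=0,
\]
where the normalizing constant satisfies $C^{-1}\le b\le1$. The density on the
right is bounded in $L^2$, so $\psi_i\ge-C$ by Ko\l odziej's estimate
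\cite{Ko}. For $0\le t\le t_0$, set
\[
u_i=(1-\Lambda t)\phi_i(0)+\Lambda t\,\psi_i+n(t\log t-t)-Bt .
\]
These are K\"ahler potentials, and $\nu_i(u_i)\ge t^n\nu_i(\psi_i)$. For
$B>0$ we also have $\sum_ju_j\ge\Phi-C-B/2$. Hence, for $t>0$,
\[
\dot u_i\le-\Lambda\Phi+n\log t-B,\qquad
\log{\nu_i(u_i)\over\mu_\theta}+\sum_ju_j
\ge-\Lambda\Phi+n\log t-C-{B\over2}.
\]
Taking $B=2C$ makes $u$ a subsolution of (\ref{norm2}), with $u(0)=\phi(0)$.

Let $w_i=u_i-\phi_i$. Suppose that $e^{-(N+1)t}w_i$ has a positive maximum
over $(i,x,t)$. At that point $t>0$ and $\nu_i(u_i)\le\nu_i(\phi_i)$, so
\[
(N+1)w_i\le\dot w_i\le\sum_jw_j\le Nw_i,
\]
which is impossible. Therefore $\phi_i(t_0)\ge u_i(t_0)\ge-C$.

By (\ref{norm2}), $\dot\phi_i\le C+N\phi_i$ at a maximum of $\phi_i$ over
$(i,x)$, and $\dot\phi_i\ge-C+N\phi_i$ at a minimum. We integrate the first
inequality from time $0$ and the second from time $t_0$, and obtain
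\begin{equation}\label{C0}
|\phi_i|\le C\qquad\hbox{on }[t_0,T].
\end{equation}

\step Next we bound the time derivatives. Let $\Box_i=\partial_t-\Delta_i$ and
$\kappa_i=\tr_{\om_i}\theta_i$. Then
\begin{equation}\label{box}
\Box_i\dot\phi_i=\sum_j\dot\phi_j,\qquad
\Box_i\phi_i=\dot\phi_i-n+\kappa_i .
\end{equation}
Put $s=t-t_0$ and $a(s)=(1-e^{-Ns})/(2N)$, so that $a'+Na={1\over2}$. Consider
a maximum of $a\dot\phi_i-\phi_i$ over $(i,x,t)$, with $t_0\le t\le T$. If it
occurs at $s=0$, it is bounded by (\ref{C0}). Otherwise
$a\dot\phi_j\le a\dot\phi_i+C$ there for every $j$, and
\[
0\le\Box_i(a\dot\phi_i-\phi_i)\le(a'+Na-1)\dot\phi_i+C
=-{1\over2}\dot\phi_i+C .
\]
In both cases $a\dot\phi_i\le C$ everywhere.

For the lower bound, (\ref{norm2}), (\ref{C0}) and the arithmetic-geometric
mean inequality give $\kappa_i\ge C^{-1}e^{-\dot\phi_i/n}$. At a minimum of
$s\dot\phi_i+\phi_i$ over $(i,x,t)$ with $s>0$, we have
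$s\dot\phi_j\ge s\dot\phi_i-C$ for every $j$. Hence
\[
0\ge\Box_i(s\dot\phi_i+\phi_i)\ge(2+Ns)\dot\phi_i-C+C^{-1}e^{-\dot\phi_i/n},
\]
which forces $\dot\phi_i\ge-C$ at that point. So $s\dot\phi_i\ge-C$
everywhere, and
\begin{equation}\label{C1}
|\dot\phi_i|\le C,\qquad C^{-1}\theta_i^n\le\om_i^n\le C\theta_i^n
\qquad\hbox{on }[2t_0,T].
\end{equation}

\step We turn to the second order estimate. Let $\tau_i=\tr_{\theta_i}\om_i$.
The Aubin-Yau inequality \cite{Y} states that
$\Delta_i\log\tau_i\ge-C_0\kappa_i-\tau_i^{-1}\tr_{\theta_i}\Ric(\om_i)$, with
$C_0$ depending only on $\theta$. Using (\ref{flow}) and enlarging $C_0$, we
find
\[
\Box_i\log\tau_i\le C_0\kappa_i+C_0\sum_j{\tau_j\over\tau_i}.
\]
By (\ref{C1}), $\tau_i\le C\kappa_i^{n-1}$ on $[2t_0,T]$, and so
$\log\tau_i\le C+(n-1)\kappa_i$. Now put $s=t-2t_0\le2$, and let
$R_i=s\log\tau_i-(2C_0+n)\phi_i$. By (\ref{box}),
\[
\Box_iR_i\le C-\kappa_i+2C_0\sum_j{\tau_j\over\tau_i}.
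\]
Suppose that the maximum of $R_i$ over $(i,x,t)$ occurs at $s>0$. There
$R_j\le R_i$, and (\ref{C0}) gives $\tau_j/\tau_i\le e^{C/s}$ for all $j$. It
follows that $\kappa_i\le Ce^{C/s}$, and hence $s\log\tau_i\le C$, at that
point. Thus $R_i\le C$ everywhere. With (\ref{C1}), this gives
\begin{equation}\label{C2}
C^{-1}\theta_i\le\om_i\le C\theta_i\qquad\hbox{on }[3t_0,T].
\end{equation}

\step The higher order estimates follow from interior regularity theory. By
(\ref{C0}), (\ref{C1}) and (\ref{C2}), the $\phi_j$ are uniformly Lipschitz in
space and time. By (\ref{box}), $\dot\phi_i$ is a bounded solution of a
uniformly parabolic linear equation with bounded right hand side. The
Krylov-Safonov estimate bounds it in a H\"older norm at later times. At each
such time, (\ref{norm2}) is an elliptic Monge-Amp\`ere equation with H\"older
right hand side, whose solution has bounded Laplacian. By \cite{W}, $\phi_i(t)$
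is bounded in $C^{2,\beta}(X)$ for some $\beta>0$. Interpolation with the bound
on $\dot\phi_i$ shows that $\om_i$ is H\"older continuous in time as well.
Differentiating (\ref{norm2}) and applying the parabolic Schauder estimates
repeatedly, we bound all derivatives on $[4t_0,T]$, which contains
$[\delta,T]$. Q.E.D.

\bigskip\noindent
{\it Proof of Theorem 4}: The exponential rate comes from the lowest positive
eigenvalue of an operator whose kernel is accounted for by holomorphic vector
fields, as in the work of Chen and Tian \cite{CT} and of Phong and Sturm
\cite{PS} for $N=1$. We combine this with the usual argument for stability
near a manifold of equilibria, see for example \cite{PSZ}.

\step Write $\sigma_t^*\om_i(t)=\om_i^*+\ddb\psi_i$. The Lie derivative of
this form along $\xi$ is $\ddb(f_i^*+\xi\psi_i)$. Up to functions of $t$, the
potentials therefore satisfy
\begin{equation}\label{modified}
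\dot\psi_i=\log{(\om_i^*+\ddb\psi_i)^n\over(\om_i^*)^n}-\xi\psi_i
+\sum_j\psi_j .
\end{equation}
Adding constants to $\psi(0)$ changes the solution only by functions of $t$.
So (\ref{modified}) induces a flow on the space $E$ of real tuples of class
$C^{2,1/2}$ with $\int_X\psi_i\,\mu^*=0$, near the stationary point $0$. Its
linearization at $0$ is $\dot\psi=-A\psi$, where $A={1\over2}(P+\bar P)$.

The operator $A$ is elliptic and self-adjoint, and
$\langle Av,v\rangle=Q(v)\ge0$ for real $v$. Its kernel ${\cal N}$ in $E$
consists of the real elements of $\ker P$. Let $\lambda$ be its lowest
positive eigenvalue, and let $E'$ be the $L^2$-orthogonal complement of
${\cal N}$ in $E$. Since $e^{-A}$ is bounded from $L^2$ to $C^{2,1/2}$, the
norm of $e^{-TA}$ on $E'$ is at most $Ce^{-\lambda T}$ for $T\ge1$. Fix $T$ so
that this norm is at most ${1\over4}$.

By the Schauder estimates and the implicit function theorem in parabolic
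H\"older spaces, the solution of (\ref{modified}) on $[0,T]$ depends smoothly
on $\psi(0)$ near $0\in E$. In particular, the time $T$ map $S$ is smooth near
$0$, and $dS_0=e^{-TA}$.

\step For $v\in{\cal N}$, let $l_v=\exp({\rm Re}\,W_v)$, and let
$\chi(v)\in E$ be the tuple of potentials of $l_v^*\om^*$. The map $\chi$ is
smooth, and (\ref{kernel}) gives $d\chi_0(v)=v$. By (V2), $l_v$ commutes with
$\sigma_t$, so $\chi(v)$ is a stationary point of the flow on $E$.

We may thus use $(v,w)\mapsto\chi(v)+w$, with $v\in{\cal N}$ and $w\in E'$, as
coordinates near $0$. In these coordinates $S(v,0)=(v,0)$, and
$\partial_wS(0,0)=(0,e^{-TA})$. By the mean value theorem,
$(v',w')=S(v,w)$ satisfies
\[
\|v'-v\|\le\|w\|,\qquad \|w'\|\le{1\over2}\|w\|
\]
in a neighborhood of the origin. If $\epsilon$ is small and
$\om(0)\in\U_{2\epsilon}$, then $\psi(0)$ is small in $E$. Its iterates
$(v_m,w_m)$ then stay in this neighborhood, and converge geometrically to some
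$(v_\infty,0)$. The solution on $[0,T]$ is a Lipschitz function of its initial
value, so
\[
\|\psi(t)-\chi(v_\infty)\|_E\le C\,2^{-t/T}.
\]
We apply Theorem 3, with $\delta=1$, to the initial data $\sigma_t^*\om(t)$,
and pull back by $\sigma_1$. This bounds $\sigma_{t+1}^*\om(t+1)$ in every
$C^k$, uniformly in $t$. Interpolation now gives exponential convergence in
$C^\infty$, with $l=l_{v_\infty}$. Q.E.D.

\section{Proof of Theorem 2}

By (\ref{minimizers}), the solitons are the minimizers of $H$, so (a) and (b)
are equivalent. Part 2 of Theorem 1 shows that (a) implies (c), with
$g_j=\sigma_{t_j}$.

\medskip
Assume (c). Theorem 3 applies to the initial data $g_j^*\om(t_j)$, with
$\delta=1$ and $p=4N+10$. Hence a subsequence of $g_j^*\om(t_j+1)$ converges
in $\K$. By part 1 of Theorem 1 the limit minimizes $H$, and (b) holds.

\medskip
Now let $\om^*$ and $\om'$ be two solitons, possibly with different vector
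fields. The flow starting at $\om'$ remains in the $G$-orbit of $\om'$. By
part 2 of Theorem 1, there are therefore $k_j\in G$ with
$k_j^*\om'\to\om^*$. By Montel's theorem, a subsequence of $k_j$ converges to
some $k\in G$, and $k^*\om'=\om^*$. Q.E.D.

\section{Remarks}

\noindent$\bullet$\ For $N=1$, the argument proves the convergence theorem of
\cite{TZ2,TZZZ,DS} without Perelman's estimates. It uses neither a coercivity
inequality nor the uniqueness of solitons, which comes out as a consequence.

\step Suppose that the coupled Ding functional of \cite{HW} is bounded from
below. Its derivative along the flow is $-H-\sum_i\int_Xf_i\,\nu_i\le-H$, so
$H(\om(t))\to0$. By Pinsker's inequality, $\int_X|\nu_i-\mu|\to0$ for each
$i$. The flow then solves the coupled K\"ahler-Einstein equations
asymptotically in $L^1$, even if they have no solution on $X$.

\step The equations studied in \cite{Hu,DH} allow a different vector field for
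each $\om_i$. We have considered only the case of a common vector field, which
is the one giving self-similar solutions of (\ref{flow}).

\step When there is no soliton, Theorem 2 shows that the flow degenerates even
modulo $G$, and we do not identify its limit. Nor do we prove that $\inf_\K H$
equals the algebraic lower bound obtained in \cite{N}. Part 1 of Theorem 1
reduces this last question to the study of a single solution of the flow.

\end{document}
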